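\documentclass[12pt]{amsart}
\usepackage{a4wide,enumerate,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sS}{\mathsf{S}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
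\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Non-uniqueness for a biofilm cross-diffusion system]
{Non-uniqueness for a volume-filling cross-diffusion system modeling biofilm growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weak solutions of the multi-species biofilm model of Rahman, Sudarsan and Eberl are known to exist for arbitrary mobilities and to be unique when all mobilities coincide. We prove that this restriction cannot be removed. For every admissible transition function and every sufficiently large ratio of the mobilities, there are constant initial and boundary data that generate infinitely many solutions. This holds in every smooth domain, in every dimension and for all smooth reaction terms. For any mobilities that are not all equal, and for an open dense set of transition functions, there are piecewise constant initial data with two solutions, also under no-flux boundary conditions. On an initial time interval all these solutions are smooth for $t>0$, stay away from vacuum and saturation, and satisfy the entropy identity. The proofs rest on an oscillatory instability of a self-similar boundary layer and on a fold in the Riemann problem.
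\end{abstract}

\maketitle

\section{Introduction}

This paper is about the uniqueness problem for the biofilm model of Rahman, Sudarsan and Eberl \cite{RSE}, in which $n\geq2$ bacterial species compete for space and mix by cross-diffusion. Daus, Mili\v si\'c and Zamponi \cite{DMZ} found an entropy for this model and constructed global weak solutions. They proved uniqueness under the additional hypothesis that all species have the same mobility. The same hypothesis recurs in the uniqueness theory of volume-filling systems, and it is natural to ask whether it is only technical. We show that it is not.

The volume fractions $u=(u_1,\ldots,u_n)$ and the total biomass $M=\sum_iu_i$ obey
\begin{equation}\label{eq}
\pa_tu_i-\alpha_i\Div\Big(p(M)^2\,\na\frac{u_iq(M)}{p(M)}\Big)=r_i(u)
\quad\mbox{in }\Omega,\ t>0,\qquad i=1,\ldots,n,
\end{equation}
together with
\begin{equation}\label{bc}
u(\cdot,0)=u^0\ \mbox{ in }\Omega,\qquad u=u_D\ \mbox{ on }\Gamma_D,\qquad
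\pa_{\mathbf n}u=0\ \mbox{ on }\Gamma_N .
\end{equation}
The constants $\alpha_i>0$ are the mobilities, $u_D$ is a constant vector and $\mathbf n$ is the outer normal. The transition function $p$ determines $q$ through
\begin{equation}\label{def.q}
\Phi(M):=\frac{Mq(M)}{p(M)}=\int_0^M\frac{D(s)}{p(s)^2}\,ds,\qquad
D(M):=\frac{M^a}{(1-M)^b},\qquad a,b>1 .
\end{equation}
With this choice a single species follows the degenerate-singular equation of \cite{EPL}. Following \cite{DMZ} we require that
\begin{equation}\label{def.p}
p\mbox{ is decreasing},\qquad p(1)=0,\qquad
\lim_{M\to1}(1-M)^{1+\kappa}\frac{p'(M)}{p(M)}=-c_p
\end{equation}
for some $\kappa,c_p>0$. The standard example is $p(M)=\exp(-(1-M)^{-\kappa})$. The state space and the entropy density are
\[
\cD=\{u\in(0,\infty)^n: M<1\},\qquad
h(u)=\sum_{i=1}^n(u_i\log u_i-u_i+1)+\int_0^M\log\frac{q(s)}{p(s)}\,ds .
\]

If all $\alpha_i$ are equal and $r=0$, then $M$ solves a closed scalar equation, and given $M$ each $u_i$ solves a linear one. If the mobilities differ, the composition of the film acts back on $M$. We find two ways in which this feedback destroys uniqueness. In both, the solutions remain in a compact subset of $\cD$, where the system is uniformly parabolic, has smooth coefficients and has a uniformly convex entropy.

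\subsection{State of the art}
The single-species model is well posed \cite{EZE,HS}. For several species, the existence proof in \cite{DMZ} extends the boundedness-by-entropy method \cite{Jue}. The uniqueness theorems in \cite{CJ,DMZ,ZJ} combine an $H^{-1}$ estimate for a closed scalar equation with the technique of Gajewski \cite{Gaj}. Equal mobilities are also assumed in the convergence analysis of a finite-volume scheme for \eqref{eq} in \cite{DJZ}. For a related volume-filling system, uniqueness has been obtained when the coefficients are close to each other \cite{BBEP,SW}. For general coefficients one has weak--strong uniqueness, and the uniqueness of weak solutions is described as open in \cite{GHJ,HJ}.

The closest negative results are those of Carrillo, J\"ungel, Skrzeczkowski and Yao \cite{CJSY} and of Elbar and Parker \cite{EP}. They concern systems with external drifts and a diffusion matrix of rank one, for which segregated species may or may not begin to mix. That mechanism depends on the lack of parabolicity. For parabolic systems that are nonlinear in the gradient, convex integration produces nowhere smooth solutions \cite{MRS}. We know of no earlier example of non-uniqueness in the literature on uniformly parabolic cross-diffusion systems with entropy structure.

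We borrow several general ideas. Jia and \v Sver\'ak \cite{JS} showed how an unstable self-similar solution leads to non-uniqueness, and this was carried out for the forced Navier--Stokes equations in \cite{ABC}. Non-uniqueness through multiple self-similar solutions occurs for the harmonic map flow \cite{GGM}. The use of approximate solutions of high order goes back, in the context of instabilities, to Grenier \cite{Gre}. Similarity profiles of diffusion systems with a monotone structure are studied in \cite{MS}. Our main task is to find unstable and multiple profiles for \eqref{eq}, where no external force is available.

\subsection{Mathematical assumptions and notion of solution}\label{sec.ass}
The domain $\Omega\subset\R^d$, $d\geq1$, is bounded and smooth. Its boundary is the disjoint union of $\Gamma_D$ and $\Gamma_N$, each of which is a (possibly empty) union of boundary components. The reaction term is any $r\in C^\infty(\cD;\R^n)$, for instance $r=0$. We call $p$ \emph{admissible} if it is continuous on $[0,1]$, smooth and positive on $[0,1)$, and satisfies \eqref{def.p}.

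A \emph{regular solution} on $(0,T]$ is a function $u\in C^\infty(\overline\Omega\times(0,T])$ that satisfies \eqref{eq} and the boundary conditions pointwise, converges to $u^0$ in $L^2(\Omega)$ as $t\to0$, and obeys
\begin{gather}
\min_i\,\inf u_i>0,\qquad \sum_{i=1}^n\sup u_i<1,\label{range}\\
\|\na u(t)\|_{L^s(\Omega)}\leq Ct^{-\frac12+\frac1{2s}},\qquad 1\leq s\leq\infty.\label{grad}
\end{gather}
Then $u\in L^2(0,T;H^1(\Omega))$ and the fluxes are square integrable, so $u$ is a weak solution in the sense of \cite{DMZ}. With $h^*(u)=h(u)-h(u_D)-h'(u_D)\cdot(u-u_D)$, it satisfies the entropy identity
\[
\frac d{dt}\int_\Omega h^*(u)\,dx+4\sum_{i=1}^n\alpha_i\int_\Omega p^2\Big|\na\sqrt{u_iq/p}\Big|^2dx
=\int_\Omega r(u)\cdot\big(h'(u)-h'(u_D)\big)dx,
\]
and the entropy is continuous at $t=0$. By \eqref{range}, $u(T)$ is an allowed initial datum in the existence theorem \cite[Theorem 1]{DMZ}. Hence $u$ extends to a global weak solution whenever that theorem applies, in particular if $r=0$ and $\Gamma_D\neq\emptyset$.

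\subsection{Structure of the paper}
Section~\ref{sec.main} states the results. Section~\ref{sec.aux} collects facts on the coefficients and on self-similar profiles, and shows how a profile generates solutions in a bounded domain. The two theorems are proved in Sections~\ref{sec.one} and~\ref{sec.two}. The Appendix solves an explicit third-order eigenvalue problem needed in Section~\ref{sec.one}.

\section{Main results}\label{sec.main}

Our first theorem applies to every admissible $p$, and its data are constant. For $x$ near $\Gamma_D$, let $\delta(x)$ be the distance to $\Gamma_D$ and $x'$ the nearest point of $\Gamma_D$.

\begin{theorem}[Infinitely many solutions]\label{thm.one}
Let $a,b>1$ and let $p$ be admissible. There is $\Lambda>1$ such that, whenever $\max_i\alpha_i\geq\Lambda\min_i\alpha_i$, there exist constant vectors $u^0,u_D\in\cD$, a number $\lambda\in\C\setminus\R$ with $\re\lambda>0$, and a bounded smooth function $0\not\equiv\phi:[0,\infty)\to\C^n$ with the following property.

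Let $\Omega$ and $r$ be as in Subsection~\ref{sec.ass}, with $\Gamma_D\neq\emptyset$. Then for every $\Theta\in C^\infty(\Gamma_D;\C)$, problem \eqref{eq}--\eqref{bc} has a regular solution $u^{(\Theta)}$ on some interval $(0,T_\Theta]$, and
\begin{equation}\label{split}
u^{(\Theta)}(x,t)-u^{(\widetilde\Theta)}(x,t)
=\re\Big[t^\lambda\,(\Theta-\widetilde\Theta)(x')\,\phi\Big(\frac{\delta(x)}{\sqrt t}\Big)\Big]+o(t^{\re\lambda})
\end{equation}
as $t\to0$, uniformly near $\Gamma_D$. In particular, any two of these solutions differ at arbitrarily small times.
\end{theorem}

Thus there is a continuum of solutions for $d=1$, and a family with an arbitrary function as parameter for $d\geq2$. In a ball, constant data produce solutions that are not radial.

The proof starts from a dense film of a slow species that contains traces of a fast one. In this regime \eqref{eq} is a regular perturbation of
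\begin{equation}\label{red}
\pa_t(z-\rho)=\pa_x^2z,\qquad \pa_t\rho=\omega\,\pa_x(\pa_x\rho+\rho\,\pa_xz),
\end{equation}
whatever $a$, $b$ and $p$ are. Here $z$ is the rescaled deviation of the total biomass from a reference value, $\rho$ is the rescaled fraction of the fast species, and $\omega>0$ is a constant. We construct a self-similar solution of \eqref{red} in which the slow species enters through the boundary and drags the fast one across a thin layer. Heuristically, the biomass behind the layer regulates the influx with a delay, and the regulation overshoots. In a singular limit we reduce the linearized problem to a hypergeometric equation, for which unstable eigenvalues can be located by hand.

The second theorem shows that neither a large ratio of mobilities nor a Dirichlet boundary is essential.

\begin{theorem}[Arbitrary unequal mobilities]\label{thm.two}
Let $a,b>1$ and assume that $\alpha_1,\ldots,\alpha_n$ are not all equal. The set of admissible functions, with the topology of uniform convergence, has an open dense subset such that for each $p$ in it there are $u^-,u^+\in\cD$ with the following property.

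Let $\Omega$ and $r$ be as in Subsection~\ref{sec.ass}, where $\Gamma_D=\emptyset$ is allowed, and let $\Omega'\Subset\Omega$ be a smooth domain. Then \eqref{eq}--\eqref{bc} with
\[
u^0=u^-\mbox{ in }\Omega',\qquad u^0=u^+\mbox{ in }\Omega\setminus\Omega',\qquad u_D=u^+
\]
has two regular solutions that differ at all small positive times.
\end{theorem}

Here we let $p$ drop slightly but steeply at one value of $M$. The Riemann problem is then close to a linear transmission problem with a free interface. We compute that the Jacobian of its shooting map changes sign as soon as two mobilities differ.

For $r=0$ and equal mobilities, weak solutions are unique by \cite[Theorem 3]{DMZ}. Together with Theorem~\ref{thm.two} and the continuation described in Subsection~\ref{sec.ass}, this gives a characterization.

\begin{corollary}
Let $r=0$ and $\Gamma_D\neq\emptyset$. Global weak solutions of \eqref{eq}--\eqref{bc} are unique for all admissible $p$ and all data allowed in \cite{DMZ} if and only if $\alpha_1=\cdots=\alpha_n$.
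\end{corollary}

\begin{remark}[No continuous selection]
Let $u$ and $\tilde u$ be two of the above solutions. The functions $u(\sigma)$ and $\tilde u(\sigma)$ are smooth compatible initial data, and both tend to $u^0$ in every $L^s(\Omega)$, $s<\infty$, as $\sigma\to0$. The classical solutions starting from them have different limits. So the classical solution operator has no $L^s$-continuous extension to $u^0$.
\end{remark}

\begin{remark}[Weak--strong uniqueness]
The relative entropy method gives uniqueness if one solution has its gradient in $L^2(0,T;L^\infty(\Omega))$. By \eqref{grad}, our solutions miss this class only by a logarithm. The preprint \cite{GHJ} states weak--strong uniqueness, for general entropies, under the weaker condition $\na u\in L^2(0,T;L^s(\Omega))$ with $s>d$. Our solutions satisfy this for every finite $s$, so by Theorem~\ref{thm.two} the time exponent $2$ is not sufficient. The Gagliardo--Nirenberg and Young inequalities, on which that argument is based, lead to the Gronwall factor $\|\na u\|_{L^s}^{2s/(s-d)}$ rather than $\|\na u\|_{L^s}^2$. With this exponent there is no conflict, since \eqref{grad} only gives the non-integrable bound $t^{-(s-1)/(s-d)}$.
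\end{remark}

\begin{remark}[What is not proved]
The constant $\Lambda$ is not explicit. We do not decide uniqueness for a prescribed $p$ and moderate ratios of the mobilities, nor global-in-time uniqueness for smooth data compatible with the boundary conditions.
\end{remark}

\section{Auxiliary results}\label{sec.aux}

We write $\one=(1,\ldots,1)^T$, $\alpha=\operatorname{diag}(\alpha_1,\ldots,\alpha_n)$, $\mu=pq$ and $g=(\log(q/p))'$. The expression under the divergence in \eqref{eq} equals $\mu(\na u_i+u_ig\na M)$. Since $D=p^2\Phi'=\mu(1+Mg)$, the system reads $\pa_tu=\Div(A(u)\na u)+r(u)$, where
\begin{equation}\label{def.A}
A(u)=\alpha\,\sN(u)^{-1},\qquad
\sN(u)=\frac1{\mu(M)}\Big(\mathrm{Id}-\frac{u\one^T}M\Big)+\frac1{D(M)}\frac{u\one^T}M .
\end{equation}

\begin{lemma}[Properties of the coefficients]\label{lem.coef}
Let $p$ be admissible.
\begin{enumerate}[\rm(i)]
\item If $u_i\geq0$ for all $i$ and $0<M<1$, then $\mu<D$, the eigenvalues of $A(u)$ have positive real parts, and
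\begin{equation}\label{l1}
\sum_i\operatorname{sign}(J_i)\,(\sN(u)J)_i\geq\frac1{D(M)}\sum_i|J_i|\qquad(J\in\R^n).
\end{equation}
\item As $M\to1$ we have $(1-M)g\to\infty$, $g'/g^2\to0$ and $\mu'/(\mu g)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The integrand in \eqref{def.q} is increasing, so $\mu=p^2\Phi/M<D$. Hence $\sN$ has nonpositive off-diagonal entries, and its column sums are $1/D$. This gives \eqref{l1}. Gershgorin's theorem for the columns of $A^{-1}=\sN\alpha^{-1}$ locates the eigenvalues.

(ii) Put $\eta=(1-M)^{1+\kappa}$. By \eqref{def.p}, $\eta\Phi''/\Phi'=\eta(D'/D-2p'/p)\to2c_p$. Thus $(\eta\Phi')'/\Phi'\to2c_p$. As $\Phi\to\infty$, l'H\^opital's rule gives $\eta\Phi'/\Phi\to2c_p$. The claims now follow from
\[
g=\frac{\Phi'}\Phi-\frac1M,\qquad
g'=\frac{\Phi'}\Phi\Big(\frac{\Phi''}{\Phi'}-\frac{\Phi'}\Phi\Big)+\frac1{M^2},\qquad
\frac{\mu'}\mu=g+\frac{2p'}p .\qedhere
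\]
\end{proof}

In the next two lemmas, $A$ is any smooth matrix function on an open set $\mathcal U\subset\R^n$ whose eigenvalues have positive real parts. Let $I=[0,\infty)$ or $I=\R$. A \emph{profile} is a solution $\bar u:I\to\mathcal U$ of
\begin{equation}\label{prof}
(A(\bar u)\bar u')'+\frac y2\bar u'=0
\end{equation}
that has a limit in $\mathcal U$ at each infinite end of $I$. Then $\bar u(x/\sqrt t)$ solves $\pa_tu=\pa_x(A(u)\pa_xu)$. A function $t^\lambda\phi(x/\sqrt t)$ solves the linearized equation if and only if $\cL\phi=\lambda\phi$, where
\[
\cL\phi=\big(A(\bar u)\phi'+(A'(\bar u)\phi)\bar u'\big)'+\frac y2\phi' .
\]
Let $\cS$ be the set of smooth functions on $I$ whose derivatives of all orders $k\geq0$ are $O(e^{-cy^2})$ for some $c>0$, and let $\cS^1=\{G:G'\in\cS\}$. An \emph{eigenfunction} is a solution $\phi\in\cS\setminus\{0\}$ of $\cL\phi=\lambda\phi$, with $\phi(0)=0$ if $I=[0,\infty)$. We call the profile \emph{unstable} if it has an eigenvalue $\lambda\notin\R$ with $\re\lambda>0$.

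\begin{lemma}[Decay and perturbation of profiles]\label{lem.prof}
Every profile $\bar u$ belongs to $\cS^1$. Let $I=[0,\infty)$, let smooth matrices $A_k$ converge to $A$ in $C^1$ near the closure of $\bar u(I)$, and let $\bar u_k$ solve \eqref{prof} for $A_k$, with Cauchy data at $y=0$ converging to those of $\bar u$. Then $\bar u_k$ is a profile for large $k$, and $(\bar u_k,\bar u_k')\to(\bar u,\bar u')$ uniformly on $I$.
\end{lemma}

\begin{proof}
The flux $j=A(\bar u)\bar u'$ satisfies $j'=-\frac y2A(\bar u)^{-1}j$. By Lyapunov's theorem there are a constant positive definite matrix $H$ and $c>0$ such that $HA^{-1}\xi\cdot\xi\geq2cH\xi\cdot\xi$ on a ball around $\bar u(\infty)$, and the same holds for $A_k$ if $k$ is large. So $e^{cy^2}Hj\cdot j$ does not increase as long as a solution stays in this ball. The end $-\infty$ is treated alike, and differentiating the equation gives $\bar u\in\cS^1$. The $\bar u_k$ converge on each interval $[0,Y]$. For large $Y$, the decay estimate keeps them in the ball for $y\geq Y$ and makes their tails uniformly small.
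\end{proof}

For $\gamma>0$ let $X_\gamma$ be the space with norm $(\int_I(|\phi'|^2+(1+y^2)|\phi|^2)e^{\gamma y^2}dy)^{1/2}$, with the condition $\phi(0)=0$ if $I=[0,\infty)$. The embedding $X_\gamma\subset L^2(e^{\gamma y^2}dy)$ is compact. We use the latter space as pivot, so that $\cL:X_\gamma\to X_\gamma^*$ is bounded.

\begin{lemma}[The linearized operator]\label{lem.spec}\
\begin{enumerate}[\rm(i)]
\item For all small $\gamma$, the resolvent $(\nu-\cL)^{-1}:X_\gamma^*\to X_\gamma$ is meromorphic in $\nu\in\C$, and its poles are eigenvalues. If $\phi\in X_\gamma$ and $(\nu-\cL)\phi\in\cS$, then $\phi\in\cS$.
\item Let $\nu\neq0$ and let $G(\tau,y)$ be a polynomial in $\tau$ with coefficients in $\cS$ (respectively $\cS^1$). Then $(\pa_\tau+\nu-\cL)U=G$ has a solution of the same type, with $U(\tau,0)=0$ if $I=[0,\infty)$.
\item If $\bar u$ is unstable in Lemma~\ref{lem.prof}, then so is $\bar u_k$ for large $k$.
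\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $H(y)$ be the positive definite solution of $HA(\bar u)+A(\bar u)^TH=2\,\mathrm{Id}$. Then $H,H^{-1}\in\cS^1$. Integration by parts gives, with $C$ independent of $\gamma\leq1$,
\[
\re\langle-\cL\phi,H\phi\rangle\geq\int_I\Big(|\phi'|^2+\frac\gamma2y^2H\phi\cdot\overline\phi
-C(1+\gamma|y|)|\phi||\phi'|-C|\phi|^2\Big)e^{\gamma y^2}dy .
\]
For small $\gamma$ and large real $\nu$, the operator $\nu-\cL$ is therefore invertible by the Lax--Milgram lemma. The analytic Fredholm theorem gives the meromorphy, and a nontrivial kernel at each pole. The last assertion follows by solving the differential equation for $\phi''$ and differentiating it repeatedly.

(ii) If $G=\tau^kG_0$ with $G_0\in\cS$, choose $\gamma$ so small that $G_0\in X_\gamma^*$, and let $U$ be the residue at $\zeta=0$ of $k!\,\zeta^{-k-1}e^{\zeta\tau}(\nu+\zeta-\cL)^{-1}G_0$. This is a polynomial solution. By (i) its coefficients lie in $\cS$, as one sees starting from the leading one. If the coefficients of $G$ are in $\cS^1$, solve $(\pa_\tau+\nu)P_\pm=G(\tau,\pm\infty)$ in polynomials and subtract $P_\pm(\tau)$ times a cut-off function equal to $1$ near $\pm\infty$. This leads back to the first case.

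(iii) Take $\gamma$ so small that the eigenfunction lies in $X_\gamma$. By Lemma~\ref{lem.prof}, $\cL_k\to\cL$ in operator norm. The resolvents thus converge uniformly on a small circle around $\lambda$. Since the limit has a pole inside the circle, so does $(\nu-\cL_k)^{-1}$ for large $k$.
\end{proof}

We return to the matrix \eqref{def.A}.

\begin{lemma}[From profiles to solutions]\label{lem.sol}
Let $\bar u$ be a profile satisfying \eqref{range}, and consider one of the following situations:
\begin{enumerate}[\rm(a)]
\item $I=[0,\infty)$, $\Sigma=\Gamma_D\neq\emptyset$, $u_D=\bar u(0)$ and $u^0\equiv\bar u(\infty)$;
\item $I=\R$, $\Sigma=\pa\Omega'$, and the data are those of Theorem~\ref{thm.two} with $u^\pm=\bar u(\pm\infty)$.
\end{enumerate}
Let $\delta$ be the distance to $\Sigma$, taken negative in $\Omega'$ in case {\rm(b)}. Then there is a regular solution with $u-\bar u(\delta/\sqrt t)\to0$ uniformly near $\Sigma$ as $t\to0$. If, in case {\rm(a)}, $\bar u$ is unstable with eigenvalue $\lambda$ and eigenfunction $\phi$, then there are regular solutions $u^{(\Theta)}$, $\Theta\in C^\infty(\Gamma_D;\C)$, that satisfy \eqref{split}.
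\end{lemma}

\begin{proof}
{\bf Step 1: formal solution.} Let $\cP(u)=\pa_tu-\Div(A(u)\na u)-r(u)$. Near $\Sigma$ we use the coordinates $\tau=\log t$, $y=\delta/\sqrt t$ and the nearest point $x'\in\Sigma$. Then
\[
t\cP(u)=\pa_\tau u-\frac y2\pa_yu-\pa_y(A(u)\pa_yu)-\sqrt t\,(\Delta\delta)A(u)\pa_yu
-t\Div_\delta(A(u)\na_\delta u)-t\,r(u),
\]
where $\Div_\delta$ and $\na_\delta$ act on the level sets of $\delta$. Let $\mathcal G$ be the algebra of finite sums of terms $\tau^kG(y)$ with $G\in\cS^1$, and $\tau^k\vartheta(x')G(y)$ with $\vartheta$ smooth and $G\in\cS$. We look for a formal series
\[
\bar u(y)+\sum_{\bj\in\N_0^3\setminus\{0\}}t^{\nu_\bj}U_\bj,\qquad
\nu_\bj=j_1\lambda+j_2\overline\lambda+\frac{j_3}2,\qquad U_\bj\in\mathcal G,
\]
in which $t^\lambda$, $t^{\overline\lambda}$ and $\sqrt t$ count as independent variables. If no eigenvalue is given, only $j_1=j_2=0$ is used. Expand $A$ and $r$ around $\bar u$, and the geometric coefficients in powers of $\delta=\sqrt t\,y$. The powers of $y$ so produced always multiply a derivative in $y$ or $x'$ of an element of $\mathcal G$, which decays like a Gaussian. We obtain equations
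\[
(\pa_\tau+\nu_\bj-\cL)U_\bj=G_\bj\in\mathcal G,
\]
where $G_\bj$ depends only on the $U_{\mathbf i}$ with $\mathbf i\leq\bj$ and $\mathbf i\neq\bj$. Since $G_{(1,0,0)}=G_{(0,1,0)}=0$, we may take $U_{(1,0,0)}=\overline{U_{(0,1,0)}}=\frac12\Theta\phi$. The other equations are solved recursively by Lemma~\ref{lem.spec}(ii), with $U_\bj=0$ whenever $G_\bj=0$. We choose $U_{(0,0,j)}$ independently of $\Theta$, and $U_{(j_2,j_1,j_3)}=\overline{U_\bj}$, so that the series is real.

Letting $y\to\pm\infty$ in the recursion shows that the limits of the series are formal solutions of $\dot v=r(v)$, $v(0)=\bar u(\pm\infty)$. As $\pa_\tau+\nu_\bj$ is injective on polynomials, these limits are the Taylor series of the true solutions $v^\pm(t)$.

{\bf Step 2: approximate solution.} Given $N\in\N$, keep the finitely many terms with $\re\nu_\bj\leq N+1$. Join their sum to $v^\pm(t)$ by a fixed cut-off function of $\delta$ that equals $1$ near $\Sigma$. In case (b), do the same at $\Gamma_D$, using the constant profile $u_D$ on $[0,\infty)$. The resulting function $\tilde u$ satisfies the boundary conditions.

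For $k\in\{0,2\}$ let $[w]_{k,\sigma}$ be the parabolic H\"older norm of order $k+\frac12$ of $w(\sqrt\sigma x,\sigma t)$ on $\sigma^{-1/2}\overline\Omega\times[\frac14,1]$. Taylor's formula and the Gaussian decay give
\[
[t\cP(\tilde u)]_{0,\sigma}=O(\sigma^{N+1}),\qquad [\tilde u-\hat u]_{2,\sigma}\to0\qquad(\sigma\to0).
\]
Here $\hat u$ is $\bar u(\delta/\sqrt t)$ joined to its limits by the same cut-off. It does not depend on $N$, and $[\hat u]_{2,\sigma}$ is bounded.

{\bf Step 3: correction.} Consider the linear problem $\cP'(\tilde u)w=F$ with homogeneous boundary conditions. Its principal part $\pa_t-A(\tilde u)\Delta$ is parabolic in the sense of Petrovskii. Both boundary conditions are complementing: for $\re\nu\geq0$ and $(\nu,\xi)\neq0$, the bounded solutions of $w''=(\nu A^{-1}+|\xi|^2)w$ on a half-line are $e^{-sQ}w(0)$, with $Q=(\nu A^{-1}+|\xi|^2)^{1/2}$ invertible.

By Solonnikov's theorem \cite[Ch.~VII, Theorem 10.1]{LSU}, such a problem is uniquely solvable for compatible H\"older data. The norm of order $2+\frac12$ of the solution is bounded by that of the initial value plus the norm of order $\frac12$ of the right-hand side. The estimate is obtained by localization, so its constant depends on the coefficients and on the local regularity of the boundary, but not on the size of the domain. After rescaling we get
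\[
[w]_{2,\sigma}\leq C_0\big([w]_{2,\sigma/2}+[tF]_{0,\sigma}\big),\qquad 0<\sigma\leq T .
\]
By Step 2, $C_0$ can be taken independent of $N$, provided that $T=T(N)$ is small.

Fix $N\geq1$ with $2^N\geq2C_0$, and with $N>\re\lambda$ if an eigenvalue is given. Put $\|w\|_k=\sup_{\sigma\leq T}\sigma^{-N}[w]_{k,\sigma}$. Every solution with $\|w\|_2<\infty$ then satisfies $\|w\|_2\leq2C_0\|tF\|_0$. Such a solution exists if $F$ vanishes near $t=0$. For any $F$ with $\|tF\|_0<\infty$ it is obtained by cutting off in time and using the Arzel\`a--Ascoli theorem.

The remainder $\mathcal N(w)=\cP(\tilde u+w)-\cP(\tilde u)-\cP'(\tilde u)w$ is quadratic. On the unit ball of $\|\cdot\|_2$ we therefore have
\[
\|t\mathcal N(w_1)-t\mathcal N(w_2)\|_0\leq CT^N\|w_1-w_2\|_2,\qquad \|t\cP(\tilde u)\|_0\leq CT .
\]
For small $T$, the map $w\mapsto-\cP'(\tilde u)^{-1}(\cP(\tilde u)+\mathcal N(w))$ is a contraction of this ball. Its fixed point gives a solution $u=\tilde u+w$, which is smooth for $t>0$ by parabolic regularity. The form of $\tilde u$ and the bound $|w|+\sqrt t\,|\na w|\leq Ct^N$ yield the initial condition, \eqref{range}, \eqref{split}, and $|\na u|\leq C+Ct^{-1/2}e^{-c\delta^2/t}$, which implies \eqref{grad}.
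\end{proof}

\section{Proof of Theorem~\ref{thm.one}}\label{sec.one}

By Lemma~\ref{lem.sol} we must find an unstable profile on $[0,\infty)$ that satisfies \eqref{range}. We number the species so that $\alpha_1$ is the smallest and $\alpha_2$ the largest mobility.
\medskip

\noindent{\bf Step 1: reduction to \eqref{red}.}
In the variables $(z,\rho)$, the diffusion matrix of \eqref{red} has trace $1+\omega+\omega\rho$ and determinant $\omega$. So Lemmas~\ref{lem.prof} and~\ref{lem.spec} apply with $\mathcal U=\{\rho>0\}$. Assume that \eqref{red} has an unstable profile on $[0,\infty)$ for some $\omega>0$. We show that the theorem follows.

Let first $n=2$ and put $m=\alpha_2/(\omega\alpha_1)$. If $m$ is large, Lemma~\ref{lem.coef}(ii) provides $M_*\in(\frac12,1)$ with $g(M_*)=m$. Moreover $M_*\to1$ and $m(1-M_*)\to\infty$ as $m\to\infty$. Substitute
\[
u_1=M_*+\frac{z-\rho}m,\qquad u_2=\frac\rho m,\qquad M=M_*+\frac zm,
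\]
and use $(\alpha_1m\mu(M_*))^{1/2}$ as the unit of length. The one-dimensional system \eqref{eq} with $r=0$ becomes
\begin{align*}
\pa_t(z-\rho)&=\pa_x\Big[\frac{\mu(M)}{\mu(M_*)}\Big(\frac{\pa_x(z-\rho)}m+u_1\frac{g(M)}m\pa_xz\Big)\Big],\\
\pa_t\rho&=\omega\,\pa_x\Big[\frac{\mu(M)}{\mu(M_*)}\Big(\pa_x\rho+\rho\,\frac{g(M)}m\pa_xz\Big)\Big].
\end{align*}
We have $\frac d{dz}\frac m{g}=-\frac{g'}{g^2}$ and $\frac d{dz}\log\mu=\frac{\mu'}{\mu g}\frac gm$. By Lemma~\ref{lem.coef}(ii), the functions $g(M)/m$, $\mu(M)/\mu(M_*)$ and $u_1$ of $(z,\rho)$ therefore tend to $1$ in $C^1_{\rm loc}$. Lemmas~\ref{lem.prof} and~\ref{lem.spec}(iii) give an unstable profile for all large $m$. It satisfies \eqref{range}, because $(z,\rho)$ stays in a compact subset of $\mathcal U$ and $m(1-M_*)\to\infty$. This determines $\Lambda$.

If $n>2$, extend the profile and the eigenfunction by zero components. The result is an unstable profile, and by Lemma~\ref{lem.coef}(i) our perturbation lemmas apply near its range. Let $J_i=p^2(\bar u_iq/p)'$. For $i\geq3$, replace $\bar u_i(0)=0$ by a small positive number and keep $J_i(0)=0$. We get another unstable profile, uniformly close to the first. The function $Z=\alpha_iJ_i+\frac y2\bar u_i$ satisfies $Z(0)=0$ and $Z'=\bar u_i/2$. At a first zero of $\bar u_i$ we would have $\alpha_iJ_i=Z>0$, which is impossible. So $\bar u_i>0$ and $Z$ increases. If $\bar u_i(\infty)$ were $0$, then $Z\to0$ by Lemma~\ref{lem.prof}, again a contradiction. Hence \eqref{range} holds.
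\medskip

\noindent{\bf Step 2: a family of profiles of \eqref{red}.}
Fix $\rho_0\in(0,\frac12)$, $\ell>1$ and the disc $\mathbb B$ from Lemma~\ref{lem.evans} in the Appendix, and let $\rho_*(s)=\rho_0+e^{s-\ell}$. For small $\eps>0$ we set
\[
\omega=\eps^{-3/2},\qquad y=\sqrt{2\eps}\,s .
\]
From now on primes denote derivatives in $s$. With $E=-z'$ and $B=\rho E-\rho'$, the profile equations read
\begin{equation}\label{ode}
\rho'=\rho E-B,\qquad E'=-\eps s(\rho'+E),\qquad \omega B'=\eps s\rho' .
\end{equation}
We prescribe $(z,\rho,E,B)(0)=(0,\rho_*(0),1,\rho_0)$. Then
\begin{equation}\label{loc}
(\rho,E,B)\to(\rho_*,1,\rho_0)\quad\mbox{locally uniformly as }\eps\to0 .
\end{equation}

\begin{lemma}[Bounds for the profile]\label{lem.base}
Let $R\geq4$ and $s_0=\ell+\log R$. For small $\eps$, $(z,\rho)$ is a profile, and
\begin{gather}
0<E,B\leq1,\qquad |\rho'|\leq1+\rho,\qquad \rho\leq2/\eps,\qquad \eps s\rho'\leq\rho/4\qquad(s\geq0),\label{b1}\\
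\rho\geq\min\{Re^{(s-s_0)/4},\sqrt\omega\}\geq R\qquad(s\geq s_0).\label{b2}
\end{gather}
\end{lemma}

\begin{proof}
We argue on the maximal interval on which $\rho>0$; the lower bounds below show that it is $[0,\infty)$. After inserting $\rho'=\rho E-B$, the equations for $(E,B)$ form a linear system with nonnegative off-diagonal coefficients. So $E,B>0$. From $(E+\omega B)'=-\eps sE$ we get $B\leq\rho_0+1/\omega<1$ and $\int sE\,ds<\infty$. Since $E'\leq0$ wherever $E\geq1$, we also have $E\leq1$. Thus $-1\leq\rho'\leq\rho$.

Let $K=\eps^{-7/8}$. By \eqref{loc}, $\rho'>0$ on $[0,s_0]$, $\rho(s_0)\geq R$ and $E(s_0)\geq\frac34$. For $s\geq s_0$, as long as $E\geq\frac12$ and $\rho\leq K$, we have $\rho'\geq\rho/2-1\geq\rho/4$. It follows that $s\leq s_0+4\log K$, and hence $E\geq\frac34-\eps s(K+s)>\frac12$. Therefore $\rho$ reaches the value $K$ at some $s_1\leq s_0+4\log K$, and $\rho\geq Re^{(s-s_0)/4}$ on $[s_0,s_1]$.

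Differentiating the first equation in \eqref{ode} gives
\begin{equation}\label{rho2}
\rho''=(E-\eps s\rho-\eps s/\omega)\rho'-\eps s\rho E .
\end{equation}
So $\rho''<0$ at every zero of $\rho'$. Hence there is $s_2\in(s_1,\infty]$ with $\rho'>0$ for $s<s_2$ and $\rho'<0$ for $s>s_2$. The equation for $E$ shows that $\eps\int_0^{s_2}s\rho'ds\leq1$, and so $\rho\leq\rho(1)+1/\eps\leq2/\eps$. For $s\leq\eps^{-1/2}$ we have $\eps s\rho'\leq\sqrt\eps\rho$. For $\eps^{-1/2}\leq s<s_2$ we have $\eps s\rho\geq\sqrt\eps K\geq2$, so $\rho''\leq-\rho'$ and $s\rho'/\rho$ decreases. This proves \eqref{b1}.

It remains to limit the decrease of $\rho$ beyond $s_2$. There, as long as $\rho\geq K/2$, we have $E<B/\rho\leq2/K\leq\eps s\rho/2$. By \eqref{rho2}, $|\rho'|'\leq\eps s\rho\,(2/K-|\rho'|/2)$, so $|\rho'|\leq4/K$. The equation for $B$ gives $\int_{s_2}s|\rho'|ds\leq\omega/\eps$. Splitting the integral at $s=L:=\eps^{-27/16}$, we find
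\[
\rho(s_2)-\rho(s)\leq\frac{4L}K+\frac\omega{\eps L}=5\eps^{-13/16}<\frac K2 .
\]
Hence $\rho>K/2\geq\sqrt\omega$ for all $s\geq s_1$, which proves \eqref{b2}. Finally, $\rho$ is bounded and eventually monotone, and $z'=-E$ is integrable. So both functions have limits.
\end{proof}

\noindent{\bf Step 3: uniform in $\eps$ estimates for the linearized problem.}
We write a perturbation of $(z,\rho)$ as $\phi=(\psi,\rho\theta)$ and the spectral parameter as $\lambda/(2\eps)$. With $\cT=\lambda-\eps s\frac d{ds}$, the equation $\cL\phi=\frac\lambda{2\eps}\phi$ becomes
\begin{equation}\label{lin}
\cT(\psi-\rho\theta)=\psi'',\qquad \cT(\rho\theta)=\omega f',\qquad
\mbox{where }\ f=\rho\chi'-B\theta,\quad\chi=\psi+\theta .
\end{equation}
Equivalently, $f=(\rho\theta)'-E\rho\theta+\rho\psi'$. Thus \eqref{lin} is a linear first-order system for $(\psi,\psi',\theta,f)$. By \eqref{loc}, its coefficients converge locally uniformly to those of
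\begin{equation}\label{lim}
\lambda(\psi-\rho_*\theta)=\psi'',\qquad f'=0,\qquad f=(\rho_*\theta)'-\rho_*\theta+\rho_*\psi' .
\end{equation}
The next lemma records what decay at infinity implies in this limit.

\begin{lemma}[Estimates for decaying solutions]\label{lem.key}
There is $s_0>0$ with the following property. Let $\eps\to0$ along a sequence, and let $(\psi,\theta)\in\cS$ solve \eqref{lin} with $\lambda=\lambda_\eps\in\mathbb B$ and with $(\psi,\psi',\theta,f)(0)$ bounded. Then $\theta$ is bounded in $L^2(s_0,\infty)$, and $f(s_0)\to0$.
\end{lemma}

\begin{proof}
Let $R$ and $s_0$ be as in Lemma~\ref{lem.base}; we fix $R$ below. Integrals are taken over $(s_0,\infty)$, and $\|\cdot\|$ is the $L^2$ norm there. The values of $\psi,\psi',\theta,f$ at $s_0$ are bounded. We write $C_R$ for constants that may depend on this bound and on $R$, but not on $\eps$.

Let $\varpi$ be one of the weights $1$, $\rho^{-1}$, $(1+\rho)^{-2}$. By \eqref{b1}, $\eps s\varpi'\geq-\varpi/2$. Since $\re\lambda\geq\frac12$, every $v\in\cS$ satisfies
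\begin{equation}\label{accr}
\re\int\varpi\,\overline v\,\cT v\geq\int\Big(\varpi\re\lambda+\frac\eps2(s\varpi)'\Big)|v|^2\geq\frac14\int\varpi|v|^2 .
\end{equation}

Equations \eqref{lin} imply $\overline\psi\,\cT\psi+\overline\theta\,\cT(\rho\theta)=\overline\psi\psi''+\omega\overline\chi f'$. Also, $\chi'=(f+B\theta)/\rho$ gives $\re(f\overline{\chi'})\geq(|f|^2-|\theta|^2)/(2\rho)$. We integrate by parts, use \eqref{accr} and multiply by $4/\omega$:
\begin{equation}\label{e1}
\cI:=\frac1\omega\big(\|\psi\|^2+\|\psi'\|^2+\|\sqrt\rho\,\theta\|^2\big)+\Big\|\frac f{\sqrt\rho}\Big\|^2
\leq C_R+\frac2R\|\theta\|^2 .
\end{equation}

To control $\theta$, put
\[
\zeta=\frac{\rho\theta-\psi}{1+\rho},\quad \xi=\frac{\rho\chi}{1+\rho},\qquad\mbox{so that}\qquad
\psi=\xi-\zeta,\quad\theta=\zeta+\frac\chi{1+\rho}.
\]
Multiply $\cT(\rho\theta-\psi)=-\psi''$ by $\overline\zeta/(1+\rho)$ and set $k=\rho'/(1+\rho)\in[-1,1]$. By \eqref{accr} and the inequality $\re(v\overline w)\leq\frac14|v+w|^2$,
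\[
\frac14\|\zeta\|^2\leq C_R+\re\int\frac{(\xi'-\zeta')\,\overline{(\zeta'-k\zeta)}}{1+\rho}
\leq C_R+\frac1{4R}\|\xi'-k\zeta\|^2 .
\]
As $R\geq4$, this yields $\|\zeta\|^2\leq C_R+\|\xi'\|^2$. Since $|\xi'|\leq|\chi'|+|\chi|/\rho$, we obtain, with an absolute constant $C$,
\[
\|\theta\|^2\leq C_R+C\big(\|\chi'\|^2+\|\chi/\rho\|^2\big).
\]
By \eqref{b2}, $\rho^{-2}\leq e^{-(s-s_0)/2}+1/\omega$. Moreover $|\chi(s)|^2\leq2|\chi(s_0)|^2+2(s-s_0)\|\chi'\|^2$ and $\|\chi\|^2\leq2\omega\cI$. Hence
\[
\|\chi/\rho\|^2\leq C_R+8\|\chi'\|^2+2\cI,\qquad\mbox{and also}\qquad
\|\chi'\|^2\leq2\cI+\frac2{R^2}\|\theta\|^2 .
\]
With \eqref{e1} we arrive at $\|\theta\|^2\leq C_R+C'R^{-1}\|\theta\|^2$, where $C'$ is again absolute. We fix $R\geq2C'$. Then $\|\theta\|$ and $\cI$ are bounded.

Finally, multiply $\omega f'=\cT\psi-\psi''$ by $\varphi=(1-(s-s_0)/L)_+$, where $L=\eps^{-5/4}$, and integrate by parts:
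\[
-\omega f(s_0)+\frac\omega L\int_{s_0}^{s_0+L}\!f
=\int\big(\lambda\varphi+\eps(s\varphi)'\big)\psi+\eps s_0\psi(s_0)+\psi'(s_0)-\frac1L\int_{s_0}^{s_0+L}\!\psi' .
\]
We have $|(s\varphi)'|\leq3$, $\|f\|^2\leq2\cI/\eps$ and $\|\psi\|^2+\|\psi'\|^2\leq\omega\cI$. The Cauchy--Schwarz inequality gives
\[
|f(s_0)|\leq C_R\big((\eps L)^{-1/2}+(L/\omega)^{1/2}\big)=2C_R\,\eps^{1/8}.\qedhere
\]
\end{proof}

\noindent{\bf Step 4: limit $\eps\to0$.}
In the situation of Lemma~\ref{lem.key}, pass to a subsequence along which $\lambda_\eps$ and the Cauchy data converge. The limit solves \eqref{lim} with $f=0$ and $\theta\in L^2(s_0,\infty)$. Then $\chi'=\rho_0\theta/\rho_*$ is integrable, so $\psi=\chi-\theta\in L^\infty+L^2$. By the first equation in \eqref{lim}, $e^{-2s}(|\psi|+|\psi'|+|\psi''|)$ is integrable. Eliminating $\theta$ from \eqref{lim}, we get
\[
\psi'''-\psi''-\lambda(1+\rho_*)\psi'+\lambda\psi=0 .
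\]
Let $\Psi$ be the solution of the adjoint equation \eqref{adj} from Lemma~\ref{lem.evans}. The function
\[
W=\Psi\psi''-(\Psi'+\Psi)\psi'+\big(\Psi''+\Psi'-\lambda(1+\rho_*)\Psi\big)\psi
\]
has zero derivative. It is integrable, since $\Psi$ decays faster than any exponential. So $W(0)=0$. With $\cE(\lambda)=\Psi'(0)+\Psi(0)$, every limit therefore satisfies
\begin{equation}\label{cond}
f(0)=0,\qquad \cE(\lambda)\,\psi'(0)=e_1(\lambda)\psi(0)+e_2(\lambda)\theta(0),
\end{equation}
where $e_1=(\Psi''+\Psi'-\lambda\rho_*\Psi)(0)$ and $e_2=-\lambda\rho_*(0)\Psi(0)$. The numbers $\cE,e_1,e_2$ do not all vanish, because $\Psi\not\equiv0$.
\medskip

\noindent{\bf Step 5: existence of an unstable eigenvalue.}
The function $\cE$ vanishes at the center $\lambda_*$ of $\mathbb B$ and nowhere on $\pa\mathbb B$. Choose $\psi_0,\theta_0\in\C$ with $e_1(\lambda_*)\psi_0+e_2(\lambda_*)\theta_0\neq0$.

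Suppose that, along a sequence $\eps\to0$, no $\lambda/(2\eps)$ with $\lambda\in\mathbb B$ is an eigenvalue. By Lemma~\ref{lem.spec}(i), system \eqref{lin} then has a solution in $\cS$ with $(\psi,\theta)(0)=(\psi_0,\theta_0)$ that is holomorphic in $\lambda$ near $\mathbb B$. By the maximum principle, $N_\eps=\max_{\mathbb B}|(\psi'(0),f(0))|$ is attained at some $\lambda_\eps\in\pa\mathbb B$.

If $N_\eps$ is bounded along a subsequence, Step 4 applied at $\lambda=\lambda_*$ contradicts the choice of $(\psi_0,\theta_0)$. If $N_\eps\to\infty$, we apply Step 4 to the solutions for $\lambda_\eps$, divided by $N_\eps$. The limit has $\lambda\in\pa\mathbb B$, $\psi(0)=\theta(0)=0$ and $|(\psi'(0),f(0))|=1$. This contradicts \eqref{cond}, since $\cE(\lambda)\neq0$.

Thus for small $\eps$ there is an eigenvalue in $\mathbb B/(2\eps)$. Its real and imaginary parts are positive, so the profile is unstable. We fix one such $\eps$, and Step 1 completes the proof. \hfill$\Box$

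\section{Proof of Theorem~\ref{thm.two}}\label{sec.two}

We may assume $\alpha_1<\alpha_2$. By Lemma~\ref{lem.sol} it suffices to find two different profiles on $\R$ that satisfy \eqref{range} and have the same limits. Fix an admissible $p_0$ and $\vartheta\in(0,1)$. Let $\varphi$ be smooth and nonincreasing, with $\varphi=1$ on $(-\infty,-1]$ and $\varphi=\vartheta$ on $[1,\infty)$. For small $\eps$ the function
\[
p_\eps(M)=p_0(M)\,\varphi\big(\eps^{-2}(M-\tfrac12)\big)
\]
is admissible. We show that, if $\eps$ is small enough, two such profiles exist for \emph{every} admissible $p$ with $\|p-p_\eps\|_\infty<\eps$. Since $\|p_\eps-p_0\|_\infty\leq(1-\vartheta)p_0(0)$ and $\vartheta$ is arbitrary, this proves the theorem.
\medskip

\noindent{\bf Step 1: a transmission problem.}
Let $D_*=D(\frac12)$, let $\mu_-$ be the value of $\mu(\frac12)$ for $p_0$, and put $\mu_+=\vartheta^2\mu_-$. For a vector $\bc\geq0$ with $\one\cdot\bc=1$ define
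\begin{gather*}
\sN_\pm=\frac{\mathrm{Id}-\bc\one^T}{\mu_\pm}+\frac{\bc\one^T}{D_*},\qquad \sB_\pm=\alpha^{-1}\sN_\pm,\\
\sK_\pm=\sN_\pm\int_0^\infty e^{-y^2\sB_\pm/4}dy=\sqrt\pi\,\alpha\sB_\pm^{1/2},\qquad \sS=\sK_++\sK_- .
\end{gather*}
As in Lemma~\ref{lem.coef}(i), the eigenvalues of $\sB_\pm$ have positive real parts. For parameters $(y_0,U_0,J_0)\in\R\times\one^\perp\times\R^n\cong\R^{2n}$, let $(U,J)$ be the continuous solution of
\begin{equation}\label{step}
U'=\sN_\pm J,\quad J'=-\frac y2\sB_\pm J\quad\mbox{for }\pm(y-y_0)>0,\qquad (U,J)(y_0)=(U_0,J_0).
\end{equation}
Explicitly, $J=e^{-(y^2-y_0^2)\sB_\pm/4}J_0$. The map $\cR_0(y_0,U_0,J_0)=(U(-\infty),U(\infty))$ is smooth, and
\[
U(\pm\infty)=U_0\pm\sK_\pm J_0-y_0\sN_\pm J_0+O(y_0^2).
\]
Suppose that $\sS$ is invertible. We use as coordinates in the target the jump
\[
[U]=U(\infty)-U(-\infty)=\sS J_0-y_0(\sN_+-\sN_-)J_0+O(y_0^2)
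\]
and the vector
\[
U(\infty)-\sK_+\sS^{-1}[U]=U_0-y_0\big(\sN_+-\sK_+\sS^{-1}(\sN_+-\sN_-)\big)J_0+O(y_0^2).
\]
Since $U_0$ ranges over $\one^\perp$ and $\one^T\sN_+=\one^T/D_*$, the Jacobian determinant of $\cR_0$ at $(0,0,J_0)$ is a fixed nonzero multiple of
\[
\Xi(J_0)=\frac{\one\cdot J_0}{D_*}-\one\cdot\sK_+\sS^{-1}(\sN_+-\sN_-)J_0 .
\]

\noindent{\bf Step 2: the Jacobian changes sign.}
Take first $\bc=\bc^0=(\frac12,\frac12,0,\ldots,0)^T$, and let $\be=(-1,1,0,\ldots,0)^T$. The plane spanned by $\bc^0$ and $\be$ is invariant under all our matrices, and on the quotient space they act as positive diagonal matrices. We may therefore compute in this plane. In the basis $(\bc^0,\be)$ the functional $\one^T$ is the first coordinate, and
\[
\sN_\pm=\begin{pmatrix}1/D_*&0\\0&1/\mu_\pm\end{pmatrix},\qquad
\alpha=\begin{pmatrix}\bar\alpha&\alpha_2-\alpha_1\\(\alpha_2-\alpha_1)/4&\bar\alpha\end{pmatrix},\qquad
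\bar\alpha=\frac{\alpha_1+\alpha_2}2 .
\]
The Cayley--Hamilton theorem for $\sB_\pm^{1/2}$ gives
\[
\sK_\pm=k_\pm(\sN_\pm+\beta_\pm\alpha),\qquad
k_\pm=\frac{\sqrt\pi}{\operatorname{tr}\sB_\pm^{1/2}}>0,\qquad
\beta_\pm=\det\sB_\pm^{1/2}=(\alpha_1\alpha_2\mu_\pm D_*)^{-1/2}.
\]
So $\sS$ is the sum of a positive diagonal matrix and a positive multiple of $\alpha$. In particular $\det\sS>0$. By Cramer's rule,
\[
\one\cdot\sK_+\sS^{-1}\be=\frac{(\sK_+)_{12}(\sK_-)_{11}-(\sK_+)_{11}(\sK_-)_{12}}{\det\sS}
=\frac{k_+k_-(\alpha_2-\alpha_1)(\beta_+-\beta_-)}{D_*\det\sS}>0 .
\]
Since $(\sN_+-\sN_-)\bc^0=0$, we conclude that
\[
\Xi(\be+\sigma\bc^0)=\frac\sigma{D_*}-\Big(\frac1{\mu_+}-\frac1{\mu_-}\Big)\one\cdot\sK_+\sS^{-1}\be .
\]
This is negative for some $\sigma=\sigma_0>0$ and positive for some $\sigma=\sigma_1>\sigma_0$. Here the inequality $\alpha_1\neq\alpha_2$ is decisive.

Next we check that $\one\cdot U$ is strictly increasing for all parameters on the segment $\{(0,0,\be+\sigma\bc^0):\sigma_0\leq\sigma\leq\sigma_1\}$. Recall that $\one\cdot U'=\one\cdot J/D_*$. In the standard basis of the plane, the off-diagonal entries of $\sB_\pm$ are negative. Hence $\one\cdot e^{-\tau\sB_\pm}\bc^0>0$ for $\tau\geq0$, and the two eigenvalues of $\sB_\pm$ are real and distinct. The function $\one\cdot e^{-\tau\sB_\pm}\be$ is thus a combination of two real exponentials. It vanishes at $\tau=0$ with derivative $(\alpha_1^{-1}-\alpha_2^{-1})/\mu_\pm>0$, so it is positive for $\tau>0$. Therefore $\one\cdot J>0$ on $\R$.

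The solution of \eqref{step} depends continuously on the parameters and on $\bc$, uniformly in $y\in\R$. We can thus fix $\bc$ near $\bc^0$ with all components positive, a bounded convex open neighborhood $\cO$ of the segment, and $c>0$, with the following properties. The matrix $\sS$ is invertible, $\Xi$ has opposite signs at the ends of the segment, and for all parameters in $\overline\cO$
\begin{equation}\label{cross}
\one\cdot J_0\geq c,\qquad \operatorname{sign}(y-y_0)\;\one\cdot U(y)\geq c\min\{|y-y_0|,1\}\quad(y\in\R).
\end{equation}

\noindent{\bf Step 3: the nonlinear problem.}
Let $p$ be admissible with $\|p-p_\eps\|_\infty<\eps$. For $\bar u=\frac12\bc+\eps\tilde U$, equation \eqref{prof} is equivalent to
\begin{equation}\label{true}
\tilde U'=\sN(\bar u)\tilde J,\qquad \tilde J'=-\frac y2\alpha^{-1}\sN(\bar u)\tilde J .
\end{equation}
We solve it with $(\tilde U,\tilde J)(y_0)=(U_0,J_0)$. All estimates below are uniform in $p$ and in $(y_0,U_0,J_0)\in\overline\cO$. Note that $M=\frac12+\eps\one\cdot\tilde U$ and $\mu=p^2\Phi/M$. As long as $|\tilde U|\leq\eps^{-1/2}$, formulas \eqref{def.q} and \eqref{def.A} show that $\sN(\bar u)$ is bounded and that
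\begin{equation}\label{Nconv}
\sN(\bar u)=\sN_\pm+o(1)\quad\mbox{as }\eps\to0,\qquad\mbox{where }\pm\one\cdot\tilde U\geq\eps .
\end{equation}
By \eqref{l1}, $\operatorname{sign}(y)(\sum_i\alpha_i|\tilde J_i|)'\leq-\frac{|y|}{2D(M)}\sum_i|\tilde J_i|$. Using Gronwall's lemma between $y_0$ and $0$, we obtain $|\tilde J|\leq Ce^{-y^2/C}$ and $|\tilde U|\leq C$. So for small $\eps$, $\bar u$ is a profile satisfying \eqref{range}, and $\cR_p=(\tilde U(-\infty),\tilde U(\infty))$ is a continuous map on $\overline\cO$.

Since $\tilde J'$ is bounded, \eqref{cross} gives $\one\cdot\tilde U'=\one\cdot\tilde J/D(M)\geq1/C$ for $|y-y_0|\leq1/C$. Hence the solution leaves the strip $|\one\cdot\tilde U|\leq\eps$ within a distance $C\eps$ of $y_0$. On any bounded interval, \eqref{Nconv} and Gronwall's lemma show that $(\tilde U,\tilde J)=(U,J)+o(1)$ as long as the solution does not return to the strip. By \eqref{cross} it cannot return. The tails are uniformly small. We conclude that $\cR_p\to\cR_0$ uniformly on $\overline\cO$, and that $y_0$ is the only zero of $\one\cdot\tilde U$. In particular, different parameters give different profiles.
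\medskip

\noindent{\bf Step 4: degree argument.}
By Steps 1 and 2, $\cR_0$ has Brouwer degree $+1$ and $-1$, respectively, on two small balls around the ends of the segment, relative to the images of their centers. For small $\eps$ the map $\cR_p$ has the same degrees. If $\cR_p$ were injective, its local degree would be locally constant by homotopy invariance, hence constant on the connected set $\cO$. This is a contradiction. So two different profiles have the same limits at $\pm\infty$. \hfill$\Box$

\section{Appendix}

\subsection{The limiting eigenvalue problem}
The zeros found below arise from the interference of two spatial modes with the same growth rate on a long interval. This is the phenomenon described by the absolute spectrum of Sandstede and Scheel \cite{SS}. In our case it can be verified from an explicit formula.

\begin{lemma}[Zeros of the limiting Evans function]\label{lem.evans}
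There are $\rho_0\in(0,\frac12)$, $\ell>1$ and a closed disc $\mathbb B\subset\{\re\lambda>\frac12,\ \im\lambda>0\}$ with the following properties. For $\lambda\in\mathbb B$ and $\rho_*=\rho_0+e^{s-\ell}$, the equation
\begin{equation}\label{adj}
\Psi'''+\Psi''-\lambda\big((1+\rho_*)\Psi\big)'-\lambda\Psi=0
\end{equation}
has a solution $\Psi\not\equiv0$ which, with its derivatives, decays faster than any exponential as $s\to\infty$. Moreover, $\cE(\lambda)=\Psi'(0)+\Psi(0)$ vanishes at the center of $\mathbb B$ and nowhere on $\pa\mathbb B$.
\end{lemma}

\begin{proof}
Let $k_1,k_2,k_3$ be the roots of
\[
P(k)=(k-1)(k^2-\lambda)-\lambda\rho_0k .
\]
For $\rho_0=0$ they are $-\sqrt\lambda$, $1$ and $\sqrt\lambda$. At $\lambda=(1+\frac i2)^2=\frac34+i$ these roots are simple, $k_3-k_2=i/2$, and $\pa_\lambda(k_3-k_2)\neq0$. By the implicit function theorem we can fix a small $\rho_0>0$ and a point $\lambda_0$ with $\re\lambda_0>\frac12$ and $\im\lambda_0>0$, at which
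\[
k_3-k_2=\frac i2,\qquad c_0:=\pa_\lambda(k_3-k_2)\neq0,\qquad \re k_1<0,\qquad |k_2-1|<\frac14 .
\]
No root equals $1$, because $P(1)=-\lambda\rho_0$.

For $\lambda$ near $\lambda_0$ and $\sigma\geq2$ define, with Euler's Gamma function,
\[
G(k)=\lambda^{-k}\,\frac{\Gamma(k-k_1)\Gamma(k-k_2)\Gamma(k-k_3)}{\Gamma(k)},\qquad
\Psi(s)=\frac1{2\pi i}\int_{\re k=\sigma}G(k)e^{-k(s-\ell)}dk .
\]
By Stirling's formula, $|G(k)|\leq C|k|^Ce^{-(\pi-|\arg\lambda|)|\im k|}$ for large $|\im k|$ in vertical strips. The integral therefore converges and does not depend on $\sigma$. Taking $\sigma$ large gives the asserted decay, and $\Psi\not\equiv0$ by Fourier inversion. The functional equation of $\Gamma$ yields $P(k)G(k)=\lambda kG(k+1)$. After a shift of the contour, the left-hand side of \eqref{adj} equals
\[
\frac1{2\pi i}\int_{\re k=\sigma}\big(\lambda kG(k+1)-P(k)G(k)\big)e^{-k(s-\ell)}dk=0 .
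\]

We have $\cE(\lambda)=\frac1{2\pi i}\int(1-k)G(k)e^{k\ell}dk$, where $G$ does not depend on $\ell$. Move the contour to $\re k=\frac12$. Only the simple poles $k_2$ and $k_3$ are crossed. Uniformly for $\lambda$ near $\lambda_0$, we get
\[
\cE(\lambda)=C_2e^{k_2\ell}+C_3e^{k_3\ell}+O(e^{\ell/2}),\qquad
C_j=\frac{(1-k_j)\lambda^{-k_j}}{\Gamma(k_j)}\prod_{l\neq j}\Gamma(k_j-k_l)\neq0 .
\]
Now put $\lambda=\lambda_0+w/\ell$ and let $\ell\to\infty$ through multiples of $4\pi$. Then
\[
e^{-k_2(\lambda)\ell}\,\cE(\lambda)\to C_2(\lambda_0)+C_3(\lambda_0)e^{c_0w}\qquad\mbox{locally uniformly in }w\in\C .
\]
The limit is not constant and has zeros. By Hurwitz's theorem, for some large $\ell$ the holomorphic function $\cE$ has an isolated zero $\lambda_*$ as close to $\lambda_0$ as we wish. We take for $\mathbb B$ a small disc centered at $\lambda_*$.
\end{proof}

\end{document}
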